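\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gate}{\mathfrak g}
\newcommand{\dist}{\mathsf d}
\newcommand{\neb}{\mathcal N}
\newcommand{\Rel}{\mathcal Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Acylindrical hyperbolicity of cubical $C(9)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F06, 20F65, 20F67}
\keywords{Cubical small cancellation, acylindrically hyperbolic group}

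\begin{abstract}
We give a linear bound on the number of cone-cells in disc diagrams over cubical presentations satisfying the non-metric $C(9)$ condition. Using this bound, we show that a group given by such a presentation, with compact base and any number of compact relators, is virtually cyclic, is acylindrically hyperbolic, or comes from a product of cube complexes. We also show that compact $C(9)$ quotients of cubulated hyperbolic groups are hyperbolic. The constant $9$ is optimal in all three results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{cubical presentation} $\langle X\mid\{Y_i\}_{i\in\mathcal I}\rangle$ consists of a connected nonpositively curved cube complex $X$ and local isometries $Y_i\to X$ of connected nonpositively curved cube complexes. It presents the group $G=\pi_1X/\langle\langle\pi_1Y_i\rangle\rangle$, which is the fundamental group of the space $X^*$ obtained by coning off the $Y_i$. Classical and graphical presentations are the one-dimensional cases. We discard any $Y_i$ that is simply connected.

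In Wise's cubical small cancellation theory~\cite{Wise}, \emph{pieces} record the overlaps of a relator with other relators and with hyperplanes that do not cross it. The metric condition $C'(\alpha)$ asks that pieces in $Y_i$ have diameter less than $\alpha$ times the systole of $Y_i$. The uniform condition $C''(\alpha)$ compares every piece with every systole. The non-metric condition $C(p)$ asks only that no essential closed path in a $Y_i$ be a concatenation of fewer than $p$ pieces. Thus
\[C''(\tfrac18)\ \Longrightarrow\ C'(\tfrac18)\ \Longrightarrow\ C(9).\]
Our pieces are those of~\cite{AJW}; see Definition~\ref{defn:piece} and Remark~\ref{rem:convention}.

In dimension one, Gruber and Sisto~\cite{GS} proved that graphical $Gr(7)$ groups with finite relator graphs are virtually cyclic or acylindrically hyperbolic. In higher dimensions, Arzhantseva and Hagen~\cite{AH} obtained the corresponding statement, with an extra alternative for products, under the uniform condition $C''(\alpha)$ with
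\[\alpha\leqslant\min\Big\{\frac1{144},\frac1{7L}\Big\}.\]
Here $L$ depends on $X$ if the presentation is minimal (the analogue of having no proper powers), and on $X$ and the relators in general. On the other hand, Jankiewicz~\cite{Jan} showed that the cubical Greendlinger lemma holds already under $C(9)$. We prove that $C(9)$ also suffices for acylindrical hyperbolicity.

\subsection*{Counting cone-cells}
We begin with an isoperimetric inequality, which needs no finiteness assumption.

\begin{thmi}[Counting cone-cells]\label{thmi:count}
Let $\langle X\mid\{Y_i\}\rangle$ satisfy $C(9)$. Let $\gamma\to X$ be a closed path that is nullhomotopic in $X^*$ and is a concatenation of $n\geqslant2$ paths, each of which is an edge or factors through some $Y_i$. Then $\gamma$ bounds a disc diagram in $X^*$ with at most $5n-8$ cone-cells.
\end{thmi}

The version we use is Theorem~\ref{thm:count}, which allows more general sides.

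\subsection*{Applications of the count}
Our main result is the following.

\begin{thmi}[Acylindrical hyperbolicity from $C(9)$]\label{thmi:main}
Let $\langle X\mid\{Y_i\}_{i\in\mathcal I}\rangle$ be a $C(9)$ presentation of $G$ in which $X$ and each $Y_i$ are compact; the set $\mathcal I$ may be infinite. Then one of the following holds.
\begin{enumerate}[(a)]
\item $G$ is finite or two-ended.
\item The map $\pi_1X\to G$ restricts to an isomorphism on some free factor $\Gamma_0$ of $\pi_1X$. Moreover, $\Gamma_0$ acts cocompactly on a convex subcomplex of the cubical subdivision of $\tX$ that is a product of two unbounded cube complexes.
\item $G$ is acylindrically hyperbolic.
\end{enumerate}
In particular, this holds for $C'(\frac18)$ presentations with compact $X$ and $Y_i$.
\end{thmi}

Compared with~\cite{AH}, the condition is neither uniform nor metric, its constant does not depend on $X$, and minimality is not assumed. If $\pi_1X$ is freely indecomposable, then (b) forces $G=\pi_1X$, which is the product alternative of~\cite{AH}. Example~\ref{exmp:free} shows that free factors must be allowed in general.

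Arenas, Jankiewicz and Wise~\cite{AJW} proved the next theorem with $C(14)$ in place of $C(9)$.

\begin{thmi}[Hyperbolicity from $C(9)$]\label{thmi:hyp}
Let $\langle X\mid Y_1,\ldots,Y_s\rangle$ be a $C(9)$ presentation of $G$ with $X,Y_1,\ldots,Y_s$ compact. If $\pi_1X$ is hyperbolic, then so is $G$.
\end{thmi}

\begin{rem}[Conventions on pieces]\label{rem:convention}
As in~\cite{AJW}, a path in a relator that is parallel to a piece counts as a piece. This makes no difference to the metric conditions. In~\cite{Jan}, only contiguous pieces are counted, which gives a weaker form of $C(9)$. We do not know whether Theorem~\ref{thmi:main} holds under that weaker form.
\end{rem}

\subsection*{On the proof of Theorem~\ref{thmi:main}}
To count cone-cells, we regard them as vertices and the dual curves as edges of a graph drawn with crossings. We pass to a maximal plane subgraph and examine the remaining curves face by face. This strategy comes from the proof, by Cheong, Har-Peled, Kim and Kim~\cite{CHKK}, that a fan-crossing free graph on $n$ vertices has at most $4n-8$ edges. Their theorem does not apply directly to diagrams, and inside the faces we use instead a variant of Wise's rectification~\cite{Wise}.

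We then build a hyperbolic $G$--graph $\Omega$. As in~\cite{GS}, we cone off the relators and verify a subquadratic isoperimetric inequality. We also cone off every geodesic whose projection to each relator is a piece. This makes flat rectangles thin, as in Genevois's criterion~\cite{Gen}. As in~\cite{AH,GS}, the goal is then a loxodromic WPD element. Ours translates a periodic chain of relators. Such a chain exists unless there is at most one relator in $\tX$ or $\pi_1X$ splits as a free product compatibly with the relators.

\begin{rem}[Hyperplanes are not coned off]
The graph used in~\cite{AH} is obtained by coning off relators and hyperplanes. That graph need not be hyperbolic, contrary to \cite[Proposition~5.2]{AH}. Indeed, take a Rips presentation~\cite{Rips} with kernel $K=\langle x,y\rangle$ and quotient $Q$. Glue $R\times[0,1]$ to the rose along the subrose $R=R\times\{0\}$ on $x,y$, and add the corresponding strips to each relator. The group is unchanged, and pieces grow by at most $2$ in diameter. But now $K$ stabilises a hyperplane, and the coned-off graph is quasi-isometric to $Q$, which is any finitely presented group. No result of~\cite{AH} is used below.
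\end{rem}

\subsection*{Examples}
The following examples show that the hypotheses and alternatives are needed.

\begin{exmp}[The constant is optimal]
Tile the plane by regular octagons and squares. Let $X$ be the union of the $1$--skeleton and the squares, modulo the translation group $\Z^2$. Let $Y\to X$ be the boundary of an octagon. Each hyperplane of $\tX$ crosses at most one other, and two distinct elevations of $Y$ are crossed by at most one common hyperplane. So pieces have diameter at most $1$, and $\langle X\mid Y\rangle$ satisfies $C(8)$ and $C''(\alpha)$ for every $\alpha>\frac18$. Here $\pi_1X$ is free and $G=\Z^2$, so all three theorems fail. (For other failures of the theory below $C(9)$, see~\cite{Are,Wise}.)
\end{exmp}

\begin{exmp}[Relators must be compact]
Let $X=(S^1\vee S^1)\times S^1$, and let $Y$ be the product of the ninefold cover of the first circle with $\mathbb R$. All pieces run in the $\mathbb R$--direction, so $C(9)$ holds. The group $G=(\Z/9*\Z)\times\Z$ satisfies none of (a), (b), (c).
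\end{exmp}

\begin{exmp}[Free factors]\label{exmp:free}
Let $X$ be the wedge of a torus and a circle $Y$. All pieces are trivial and $G=\Z^2$, although $Y$ is not contractible. The statement in~\cite{AH} omits this degenerate case.
\end{exmp}

\subsection*{Outline of the paper}
Section~\ref{sec:background} lists the results we quote. Section~\ref{sec:polygons} contains the count and proves Theorem~\ref{thmi:count}. In Section~\ref{sec:space} we construct $\Omega$ and prove Theorem~\ref{thmi:hyp}. Section~\ref{sec:wpd} produces WPD elements from periodic chains, and Section~\ref{sec:proof} proves Theorem~\ref{thmi:main}. We assume familiarity with CAT(0) cube complexes, as in~\cite{Sag,Wise}.

\section{Acylindrical hyperbolicity and WPD elements}\label{sec:background}

Let $G$ act on a hyperbolic graph. A loxodromic element $g$ is \emph{WPD}~\cite{BF} if, for some (hence any) vertex $x$ and every $\epsilon>0$, there is $j$ such that only finitely many $h\in G$ move both $x$ and $g^jx$ by at most $\epsilon$. We use the following known results.

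\begin{enumerate}[(F1)]
\item A group acting on a hyperbolic space with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem~1.2]{Osin}. This applies to nontrivial free products, acting on their Bass--Serre trees.
\item Suppose that to each pair of vertices $x,y$ of a connected graph is assigned a connected subgraph $\mathcal L(x,y)\ni x,y$. Suppose that, for some $h$, the subgraph $\mathcal L(x,y)$ always lies in the $h$--neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$, and has diameter at most $h$ if $x,y$ are equal or adjacent. Then the graph is hyperbolic \cite[Proposition~3.1]{Bow14}.
\item In a hyperbolic graph, closed paths of length $n$ can be filled by $O(n)$ closed paths of bounded length \cite[III.H.2]{BH}. Conversely, a connected graph in which $o(n^2)$ closed paths of bounded length suffice is hyperbolic~\cite{Bow95}.
\item If an isometry $g$ of a hyperbolic graph is not loxodromic, then $\dist(x,g^2x)\leqslant\dist(x,gx)+c$, where $c$ depends only on the graph \cite[Chapter~9]{CDP}. Hence $\dist(x,g^{2^i}x)=O(i)$.
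\item Let $\Gamma$ act freely and cocompactly on a CAT(0) cube complex. Then $\Gamma$ is virtually cyclic, or is acylindrically hyperbolic, or preserves a convex subcomplex of the cubical subdivision that is a product of two unbounded cube complexes. This combines \cite[Proposition~3.5, Theorem~6.3]{CS} with~\cite{Sisto,Osin}.
\item If a relatively hyperbolic group acts properly and cocompactly on a CAT(0) cube complex, then each peripheral subgroup acts cocompactly on a nonempty convex subcomplex \cite[Theorem~1.1]{SW}. This applies to the factors of a free product.
\end{enumerate}

\section{Polygons in cubical $C(9)$ groups}\label{sec:polygons}

\subsection{Relators and pieces}
Put $\Gamma=\pi_1X$. We give the vertex set of $\tX$ its combinatorial metric $\dist$, and identify convex subcomplexes with their vertex sets. We write $W(x,y)$ for the set of hyperplanes separating $x$ from $y$, $[x,y]$ for the union of the geodesics from $x$ to $y$, and $\neb(H)$ for the carrier of a hyperplane $H$.

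Let $Y$ be convex, with gate map $\gate_Y$. Then $W(x,\gate_Y(x))$ consists of the hyperplanes separating $x$ from $Y$. The set $W_Y(x,y):=W(\gate_Y(x),\gate_Y(y))$ consists of the members of $W(x,y)$ that cross $Y$. If $Z$ is convex, then $\gate_Y(Z)$ is convex and is crossed by exactly those hyperplanes that cross both $Y$ and $Z$.

From now on a \emph{relator} is an elevation $Y\subseteq\tX$ of some $Y_i$, and $\Rel$ is the set of relators. Let $N_Y\neq1$ be the conjugate of $\pi_1Y_i$ associated to $Y$. As usual, different $Y_i$ have different elevations and $N_Y$ is normal in $\Stab(Y)$; otherwise all of $Y$ would be a piece (see \cite[Section~3]{AH}). Let $N$ be generated by all the $N_Y$. Then $G=\Gamma/N$ acts freely on the generalized Cayley graph $\hX=N\backslash\tX$.

\begin{defn}[Pieces, $C(p)$]\label{defn:piece}
A \emph{witness} for a relator $Y$ is a relator other than $Y$, or a hyperplane that does not cross $Y$. A set of hyperplanes crossing $Y$ is \emph{witnessed} if it is empty or its members all cross one witness. A path in $Y$ is a \emph{piece} if the set of hyperplanes it crosses is witnessed.

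For $x,y\in\tX$, let $\dist_Y(x,y)\in\mathbb N\cup\{\infty\}$ be the least number of pieces needed to join $\gate_Y(x)$ to $\gate_Y(y)$. For sets of vertices, take the minimum over their points. The \emph{$C(p)$ condition} says that $\dist_Y(u,ru)\geqslant p$ for all $Y\in\Rel$, $u\in Y$ and $r\in N_Y-\{1\}$.
\end{defn}

The pseudometric $\dist_Y$ is a form of the piece metric of~\cite{AJW}. Note that $\dist_Y(x,y)\leqslant1$ exactly when $W_Y(x,y)$ is witnessed. If $u,v\in Y$ and $W(u,v)$ is witnessed by $Z$, then $\dist(u,v)$ is at most the diameter of the projection of $Z$ to $Y$, so $C'(\frac18)$ implies $C(9)$. \textbf{We assume $C(9)$ from now on.}

\begin{lem}[Projections]\label{lem:basic}
Let $Y$ be a relator.
\begin{enumerate}
\item\label{b:witness} Other relators, and carriers of hyperplanes not crossing $Y$, have $\dist_Y$--diameter at most $1$. If $H$ separates $x$ from $Y$, then $\gate_Y(x)\in\gate_Y(\neb(H))$.
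\item\label{b:mono} If $u,v$ lie on a geodesic from $x$ to $y$, then $\dist_Y(u,v)\leqslant\dist_Y(x,y)$.
\item\label{b:two} If $\dist_Y(x,y)\geqslant2$, then $\gate_Y(x),\gate_Y(y)\in[x,y]$. If moreover every member of $W(x,y)$ crosses $Y$, then $x,y\in Y$.
\item\label{b:three} If $\dist_Y(x,y)\geqslant3$, then every geodesic from $x$ to $y$ meets $Y$.
\item\label{b:shadow} If $Y'$ is another relator and $\dist_Y(Y',z)\geqslant2$, then $\gate_{Y'}(z)\in\gate_{Y'}(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{b:witness} The first statement is immediate. For the second, a geodesic from $x$ to $\gate_Y(x)$ meets $\neb(H)$, and all its vertices have the same gate.

\eqref{b:mono} Say $u$ comes before $v$. The gate map to $[u,v]$ sends $x$ to $u$ and $y$ to $v$, and can only shrink the sets $W_Y(\cdot,\cdot)$.

\eqref{b:two} By \eqref{b:witness}, no hyperplane separates $Y$ from both $x$ and $y$. So every hyperplane separating $Y$ from one of them lies in $W(x,y)$, which gives both statements.

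\eqref{b:three} Suppose a geodesic misses $Y$. Let $uu'$ be its first edge dual to a hyperplane $H'$ separating $Y$ from $y$. Some hyperplane $H$ separates $u$ from $Y$, and by the choice of $u$ it also separates $x$ from $Y$. Both $H$ and $H'$ separate $u'$ from $Y$. By \eqref{b:witness}, $\dist_Y(x,u')\leqslant1$ and $\dist_Y(u',y)\leqslant1$, a contradiction.

\eqref{b:shadow} Let $x=\gate_{Y'}(z)$. By \eqref{b:two}, $\gate_Y(z)\in[x,z]$, and every vertex of $[x,z]$ has gate $x$ in $Y'$.
\end{proof}

\subsection{Pictures}
For $\nu\in N$, let $\rho(y,\nu y)$ be the least number of elements of $\bigcup_YN_Y$ whose product is $\nu$. This defines a $\Gamma$--invariant metric on each $N$--orbit. It is the least number of cone-cells in a disc diagram for the image of a path from $y$ to $\nu y$. We work with the duals of such diagrams.

\begin{defn}[Picture]
Let $\Sigma$ be a disc from which finitely many open discs, the \emph{holes}, have been removed. A \emph{picture} is a finite family of properly immersed arcs and circles in $\Sigma$ in general position, the \emph{curves}, together with a map $\Sigma\to X$ of the following kind. A neighbourhood of each crossing maps onto a square, a thin strip around each remaining segment of a curve collapses to an edge, and each remaining region maps to a vertex. Thus a path transverse to the curves reads a path in $X$. The boundary of each hole must read a closed path that lifts to a path in some relator $Y$ from a vertex $p$ to $rp$, with $r\in N_Y$.

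An \emph{$n$--gon} is a sequence of vertices $x_0,\ldots,x_n$ with $n\geqslant2$ and $x_n\in Nx_0$. A picture \emph{for} it is one whose outer boundary is divided into $n$ \emph{sides} that lift, in order, to geodesics from $x_{j-1}$ to $x_j$. Such a picture is \emph{minimal} if the triple (number of holes, crossings, curves) is lexicographically least, over all choices of geodesics.
\end{defn}

A minimal picture has $\rho(x_0,x_n)$ holes, and $r\neq1$ at each hole. The next lemma collects standard reductions (compare~\cite{Sag,Wise}).

\begin{lem}[Minimal position]\label{lem:position}
In a minimal picture, let $\Delta\subseteq\Sigma$ be a disc transverse to the curves. Suppose that $\Delta\cap\partial\Sigma$ is empty or is an arc $I$ in a single side or in the boundary of a single hole.
\begin{enumerate}[(a)]
\item The curves in $\Delta$ are embedded arcs, and any two cross at most once.
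\item No curve in $\Delta$ has both ends on $I$, and no two with an end on $I$ cross.
\item If $I$ lies on a hole, and some curve in $\Delta$ crosses all the curves with an end on $I$, then $I$ reads a piece.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $\Delta$ to $\tX$. Its curves map to hyperplanes, so they are embedded. There is no circle without crossings, since it could be erased together with its interior.

We use one move. Let $R\subseteq\Delta$ be a disc bounded by a segment $h_0$ of a curve $h$ and an arc $\lambda$, such that every other curve meeting $R$ crosses $h_0$. Then $R$ maps into one side of the carrier $H\times[0,1]$ of the hyperplane $H$ of $h$. To \emph{slide} $h$ across $R$, relabel $R$ by its parallel copy on the other side, and replace $h_0$ by the part of $\lambda$ not in $\partial\Sigma$. This trades the crossings on $h_0$ for those on $\lambda$.

If (a) fails, take an innermost bigon between two curves. Every curve entering it runs from one of these two curves to the other. So we can slide one across the bigon and past the other, removing two crossings.

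If (b) fails, take an innermost region bounded by part of $I$ and by either one curve or two crossing curves. In the first case the region is empty, so $I$ backtracks. This is impossible on a side, and on a hole we could erase the curve. In the second case the two curves are adjacent on $I$, and all other curves in the region run from one to the other. Sliding one past the other removes a crossing. It replaces two edges of $I$ by the opposite edges of a square, which preserves both being a geodesic and lying in a relator.

For (c), let $a_1,\ldots,a_k$ be the curves starting on $I$, and let $Y$ be the relator of the hole. A curve $h$ crossing them all cuts off a rectangle $R$ with base in $I$, whose lateral sides run just outside $a_1$ and $a_k$. Choose $h$ so that $R$ is innermost. By (a) and (b), every curve entering $R$ through its base or a lateral side leaves through its top $h_0$. If $H$ crossed $Y$, then sliding $h$ across $R$ would remove at least $k$ crossings, and the hole would still read a path in $Y$, by convexity. So $H$ is a witness.
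\end{proof}

A curve is \emph{bare} if it has no crossings. A \emph{contact} is a maximal family of parallel bare arcs from a hole to a side. It reads the same path on both. So it determines a subpath of the lifted side lying in a relator, which we call the \emph{relator of the contact}. Cutting the picture open along one of these arcs joins the hole to the outside, which proves:

\begin{lem}[Absorbing a hole]\label{lem:absorb}
If a minimal picture for $x_0,\ldots,x_n$ has a contact with relator $Y$, then $\rho(x_0,rx_n)<\rho(x_0,x_n)$ for some $r\in N_Y$. \qed
\end{lem}

\subsection{The counting theorem}

\begin{thm}[Counting holes]\label{thm:count}
Let a minimal picture for an $n$--gon have $V$ holes. Suppose that the endpoints of every contact are at $\dist_Y$--distance at most $3$, where $Y$ is its relator. Then $V\leqslant4n-8$.
\end{thm}

\begin{proof}
We use induction on $V$.

\textbf{Bare arcs between holes.} We claim that a family of parallel bare arcs with both ends on holes reads a piece at each end.

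First note that if $p,p'$ lie in a relator $Y$, with $p'\in Np$ and $\rho(p,p')<V$, then $p'\in N_Yp$. To see this, replace $p'$ by a point of $N_Yp'$ minimising $\rho(p,p')$, and take a minimal picture for the $2$--gon $p,p',p'$. By Lemma~\ref{lem:absorb}, no contact has relator $Y$. So $Y$ is a witness for every contact. By induction there are no holes, whence $p'=p$.

Suppose a bare arc joins a hole to itself. Together with a subarc $\mu$ of the boundary of that hole, it encloses a disc containing fewer than $V$ holes, and at least one by Lemma~\ref{lem:position}(b). By the previous paragraph, the endpoints of a lift of $\mu$ differ by an element of $N_Y$, where $Y$ is the relator of the hole. The hole and the enclosed disc can then be merged into a single hole, contradicting minimality.

So the family joins two different holes, and lifts to a path in $Y\cap Y'$, where $Y,Y'$ are their relators. If $Y=Y'$, we could merge the two holes. Hence $Y\neq Y'$, proving the claim.

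\textbf{The skeleton.} Until the last step, assume that no curve crosses itself. Shrink each hole to an \emph{inner vertex} and each side to an \emph{outer vertex}. Between consecutive sides, keep a short boundary arc that meets no curve, and call it a \emph{gap}. The arcs and gaps are now the edges of a graph drawn in a disc. Order the edge-ends at each vertex clockwise. An \emph{angle} is the space between two consecutive ends.

The \emph{skeleton} consists of the gaps and a maximal family of pairwise disjoint arcs. It contains all bare arcs. A \emph{face} is a component $F$ of the complement of the skeleton and the vertices. Thus a vertex that meets no edge of the skeleton, an \emph{isolated} vertex, is a puncture of a face. Let $m(F)$ be the number of edges of $F$, where an edge with $F$ on both sides counts twice. Then $F$ has $m(F)$ corners, each made of one or more angles. If the skeleton has $E$ edges, then $\sum m(F)=2E-n$ and $(V+n)-E+\sum\chi(F)=1$. Hence
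\begin{equation}\label{eq:euler}
\sum_F\big(4m(F)-8\chi(F)\big)=8V+4n-8.
\end{equation}

By Lemma~\ref{lem:position}(b), no face is a disc with $m=1$. Call a disc face with $m=2$ a \emph{bigon}. No curve starts in a corner of a bigon: by maximality of the skeleton it would meet one of the two edges, contradicting Lemma~\ref{lem:position}(b). A curve entering a bigon through one edge leaves through the other, by Lemma~\ref{lem:position}(a). Edges linked by bigons form a \emph{class}. A class is either bare, or some curve crosses all its members in succession. The contacts are the bare classes joining inner to outer vertices.

\textbf{Breaks.} In each face that is not a bigon, we will declare some angles to be \emph{breaks}. These will include the last angle of each corner, and one angle at each isolated vertex. The breaks divide the ends at an inner vertex into intervals, the \emph{runs}. We will arrange that:
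\begin{itemize}
\item[$(*)$] each run is a bare class, or is crossed by a single curve within a disc as in Lemma~\ref{lem:position}(c).
\end{itemize}
Then every run other than a contact reads a piece. By $C(9)$, a hole with $b$ breaks and $e$ contacts satisfies $b+2e\geqslant9$.

Put $w(F)=0$ if $F$ is a bigon. Otherwise, let $w(F)$ be the number of breaks of $F$ at inner vertices plus the number of edges of $F$ that belong to contacts. Each contact contributes two such edges, so $\sum w(F)\geqslant9V$. By \eqref{eq:euler}, it is enough to choose the breaks so that
\begin{equation}\label{eq:face}
w(F)\leqslant4m(F)-8\chi(F).
\end{equation}
For bigons, both sides are $0$.

\textbf{Triangles.} Let $F$ be a disc with $m=3$. Call a corner \emph{active} if a curve starts in it. Such a curve leaves $F$ through the opposite edge, by maximality and Lemma~\ref{lem:position}(b). For a corner $i$, let $i'$ be the corner opposite the edge that precedes $i$ in the clockwise order. The breaks are the last angle of each corner, and also the first angle of $i$ whenever $i$ is active and $i'$ is not.

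If $i$ and $i'$ are both active, then a curve from $i'$ crosses all curves from $i$, and then the class preceding $i$. If $i$ is active and $i'$ is not, then the edge opposite $i$ crosses all curves from $i$. This gives $(*)$.

Since $i\mapsto i'$ is a $3$--cycle, at most one corner has two breaks, so $F$ has at most four. Every edge of a contact ends at an outer corner, whose breaks are not counted in $w(F)$. Thus $w(F)\leqslant4$, unless two such edges meet at an outer corner. In that case the other two corners are opposite bare edges, hence inactive, and $w(F)=2+2$. This proves \eqref{eq:face}.

\textbf{The other faces.} Let $F$ be any remaining face. Write $m=m(F)$ and $\chi=\chi(F)$, and let $k$ be the number of isolated vertices of $F$. Take the corners and isolated vertices of $F$ one at a time, and at each take the ends in clockwise order, starting anywhere in the case of an isolated vertex. From each end in turn, draw its curve until it first meets the skeleton or a segment already drawn. This does happen, by maximality of the skeleton. Call the drawn segments \emph{tracks}, and regard skeleton edges as drawn before all tracks. Each track stops at an interior point of an earlier track or edge, creating two \emph{T--corners}.

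The tracks cut $F$ into \emph{tiles}. Suppose the tile $f$ has $c(f)$ angles and $t(f)$ T--corners. Drawing a track raises $\sum c$ by $1$, $\sum t$ by $2$, and $\sum\chi(f)$ by $1$. Therefore
\[\sum_f\big(2c(f)+t(f)-4\chi(f)\big)=2m-4\chi.\]
The summand is at least $c(f)$ unless $f$ is a disc with $c+t\leqslant3$. Consider such a tile. If $t=0$, then $f=F$, which we have excluded. The types $(c,t)=(0,1),(0,2),(1,1)$ contradict Lemma~\ref{lem:position}. At a T--corner the later of the two sides stops, and a track stops only once. So the latest side of $f$ does not join two T--corners, which rules out $(0,3)$. Only the types $(1,2)$ and $(2,1)$ remain, and for these the summand is $c(f)-1$. Writing $T_{12}$ and $T_{21}$ for their numbers, we get
\begin{equation}\label{eq:angles}
\#\{\text{angles of }F\}\leqslant2m-4\chi+T_{12}+T_{21}.
\end{equation}

Consider a tile of type $(1,2)$, with its angle between the consecutive ends $a,a'$, and with third side $z$. Call this angle \emph{smooth} if $a'$ is a track and is not the first track drawn at an isolated vertex. All other angles of $F$ are breaks.

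Suppose the angle is smooth. If $a$ is a track, it was drawn just before $a'$. Since $z$ is not the latest side, it is earlier than both, and $a,a'$ both stop on $z$. If $a$ is a skeleton edge, then $z$ stops on $a$, so $a'$ stops on $z$. Therefore all the tracks of a run stop on the same $z$. If the run begins with a class, then the curve containing $z$ goes on to cross that class. The tiles of these smooth angles, together with the parts of the bigons cut off by this curve, form a rectangle. A small neighbourhood of it is the disc required in $(*)$.

If the angle of a $(1,2)$--tile is not smooth, then either it precedes the first track at an isolated vertex, or $a'$ is an edge of $F$ on which $z$ stops. Let $B$ be the number of tiles of the latter kind. By \eqref{eq:angles}, $F$ has at most $2m-4\chi+T_{21}+B+k$ breaks.

Next, consider an edge of $F$ in a contact. The angle next to it at its outer vertex is a break, since a bare edge carries no T--corner. Hence $w(F)$ exceeds the number of breaks by at most $D$, the number of angles at outer vertices lying between two such edges. We assign an edge of $F$ to each object counted by $T_{21}$, $B$ or $D$.
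\begin{itemize}
\item To a $(2,1)$--tile, assign the edge joining its two angles. No track in $F$ stops on this edge, and the neighbouring curve at each of its ends is not bare.
\item To a tile counted by $B$, assign $a'$. A track stops on this edge, and it follows a corner of $F$ at only one of its ends.
\item To an angle counted by $D$, assign one of its two edges. This edge is bare, it has only one outer end, and its neighbour there is bare.
\end{itemize}
These descriptions show that no edge is assigned twice. So $T_{21}+B+D\leqslant m$, and
\[w(F)\leqslant3m-4\chi+k.\]
If $F$ is a disc, then $k=0$ and $m\geqslant4$, so $w(F)\leqslant3m-4\leqslant4m-8$. Otherwise $\chi\leqslant0$, $m\geqslant1$ and $k\leqslant1-\chi$, and again \eqref{eq:face} follows.

\textbf{Self-crossings.} It remains to show that no curve crosses itself. Otherwise, choose an innermost disc bounded by a simple loop of a curve that closes up at a self-crossing. By Lemma~\ref{lem:position}(a), it contains $V_0\geqslant1$ holes. No curve crosses itself in its interior.

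Run the above argument in this disc, with the self-crossing as the only outer vertex and the loop as the only boundary edge. At the outer vertex, Lemma~\ref{lem:position}(a) takes the place of (b). An arc from a hole to the outer vertex is crossed there. So it forms a class by itself, it satisfies $(*)$, and there are no contacts. We obtain $9V_0\leqslant8V_0+4-8$, which is absurd.
\end{proof}

\subsection{Chains of relators}
We now describe the sides to which Theorem~\ref{thm:count} will be applied.

\begin{defn}[Chain, tame pair, twist]
A \emph{chain} is a sequence of relators $Y_0,\ldots,Y_M$, where $M\geqslant0$ and consecutive terms are distinct, such that:
\begin{enumerate}[(C1)]
\item for each $k<M$ and each relator $Y$, the hyperplanes that cross $Y$ and separate $Y_k$ from $Y_{k+1}$ form a witnessed set;
\item $\dist_{Y_k}(Y_{k-1},rY_{k+1})\geqslant3$ for $0<k<M$ and all $r\in N_{Y_k}$.
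\end{enumerate}
A pair of vertices $(x,y)$ is \emph{tame} if $\dist_Y(x,y)\leqslant1$ for every relator $Y$, or if it comes with a chain such that $x\in Y_0$ and $y\in Y_M$. In the latter case, given $k$ and $r\in N_{Y_k}$, we may apply $r$ to $y$ and to all $Y_j$ with $j>k$. The result is again a tame pair. A \emph{twist} is the result of finitely many such moves, possibly none.
\end{defn}

Twisting changes neither the images of $y$ and the $Y_k$ in $\hX$ nor the distances $\dist(Y_k,Y_{k+1})$. When we twist one pair in a sequence $x_0,x_1,\ldots$, we apply $r$ to all later vertices and chains as well.

\begin{lem}[Geometry of chains]\label{lem:chain}
Let $Y_0,\ldots,Y_M$ be a chain, and let $x\in Y_0$ and $y\in Y_M$.
\begin{enumerate}
\item\label{c:proj} $\gate_{Y_k}(y)\in\gate_{Y_k}(Y_{k+1})$ for $k<M$, and $\dist_{Y_k}(x,y)\geqslant3$ for $0<k<M$.
\item\label{c:geod} Some geodesic from $x$ to $y$ is a concatenation of paths in the $Y_k$ and shortest paths from $Y_k$ to $Y_{k+1}$.
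\item\label{c:small} If the relator $Y$ is not in the chain, then $\dist_Y(x,y)\leqslant3$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of \eqref{c:proj} follows by descending induction on $k$ from (C2) and Lemma~\ref{lem:basic}\eqref{b:shadow}. The symmetric statement holds for $x$, and then (C2) gives the second part.

For \eqref{c:geod}, let $M\geqslant1$, $p=\gate_{Y_0}(y)$ and $q=\gate_{Y_1}(p)$. Then $p\in[x,y]$, and $\dist(p,q)=\dist(Y_0,Y_1)$ by \eqref{c:proj}. Also $q\in[p,y]$; this is clear if $M=1$, and otherwise follows from \eqref{c:proj} and Lemma~\ref{lem:basic}\eqref{b:two}. Continue from $q$ by induction.

For \eqref{c:small}, let $U_k^-$ be the set of hyperplanes that cross $Y$ and separate $x$ from $Y_k$. Let $U_k^+$ be the set of those that cross $Y$ and separate $Y_k$ from $y$. Let $k$ be maximal with $U_k^-=\emptyset$. If $k=M$, then $Y_M$ witnesses $W_Y(x,y)$ and we are done. So let $k<M$.

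Suppose first that $U^+_{k+1}=\emptyset$. Put $p=\gate_{Y_k}(y)$ and $q=\gate_{Y_{k+1}}(p)$. Then $Y_k$ witnesses $W_Y(x,p)$, and $Y_{k+1}$ witnesses $W_Y(q,y)$. By \eqref{c:proj}, $W(p,q)$ consists of the hyperplanes separating $Y_k$ from $Y_{k+1}$, so $W_Y(p,q)$ is witnessed by (C1).

Otherwise $U^-_{k+1}$ and $U^+_{k+1}$ are both nonempty, so $k+1<M$. Put $Z=Y_{k+1}$, $p=\gate_Z(x)$ and $q=\gate_Z(y)$. Then $Z$ witnesses $W_Y(p,q)$, and by symmetry it suffices to show that $W_Y(x,p)=U^-_{k+1}$ is witnessed. For $H\in U_{k+1}^+$, the set $\gate_Z(\neb(H))$ contains $q$ and meets $\gate_Z(Y)$. As $\dist_Z(p,q)\geqslant3$, it follows that $p\notin\gate_Z(Y)$. Let $K$ be a hyperplane separating $p$ from $\gate_Z(Y)$. It crosses $Z$, and hence does not cross $Y$. For each $H\in U^-_{k+1}$, the set $\gate_Z(\neb(H))$ contains $p$ and meets $\gate_Z(Y)$, so $K$ crosses $H$. Thus $K$ is the required witness.
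\end{proof}

\begin{cor}\label{cor:tame}
Let $(x,y)$ be tame. For $y'\in Ny$, let $\sigma(y')$ be the minimum of $\rho(y_1,y')$ over all twists $(x,y_1)$ of $(x,y)$.
\begin{enumerate}
\item\label{t:count} Let $x=x_0,\ldots,x_n\in\tX$, where $n\geqslant1$, $x_n\in Ny$, and each $(x_{j-1},x_j)$ is tame. After twisting these $n$ pairs, $\sigma(x_n)\leqslant4n-4$.
\item\label{t:green} If $\sigma(y')>0$, then there are a relator $Y$ meeting $[x,y']$ and $r\in N_Y$ such that $\sigma(ry')<\sigma(y')$.
\end{enumerate}
\end{cor}

\begin{proof}
For \eqref{t:count}, twist all $n+1$ pairs so as to minimise $\rho(y,x_n)$. Take a minimal picture for the $(n+1)$--gon $y,x_0,\ldots,x_n$. By Lemma~\ref{lem:absorb}, the relator of a contact never belongs to the chain of its side. By Lemmas~\ref{lem:chain}\eqref{c:small} and~\ref{lem:basic}\eqref{b:mono}, Theorem~\ref{thm:count} applies.

For \eqref{t:green}, choose $y_1$ realising $\sigma(y')$, and take a minimal picture for the $2$--gon $y_1,x,y'$. As before, contacts on the first side satisfy the hypothesis of Theorem~\ref{thm:count}. Since the picture has a hole, the conclusion of that theorem fails. So there is a contact on the second side, and we apply Lemma~\ref{lem:absorb} to it.
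\end{proof}

\begin{defn}[Short]
A pair of vertices, or a geodesic joining them, is \emph{short} if the two vertices lie in a common relator, or are at $\dist_Y$--distance at most $1$ for every relator $Y$.
\end{defn}

Short pairs are tame, using chains with $M=0$, and their twists are short. By Lemma~\ref{lem:basic}, edges are short, subpaths of short geodesics are short, and a short pair has $\dist_Y\geqslant2$ for at most one $Y$.

\begin{proof}[Proof of Theorem~\ref{thmi:count}]
Lift $\gamma$ to an $n$--gon with short sides. By Corollary~\ref{cor:tame}\eqref{t:count}, after twisting each side by one element of some $N_Y$, its endpoints are at $\rho$--distance at most $4n-8$. Undoing the twists adds at most $n$.
\end{proof}

\section{The hyperbolic space $\Omega$}\label{sec:space}

Let $\tO$ be the graph on the vertices of $\tX$ whose edges are the short pairs of distinct vertices. Let $\Omega=N\backslash\tO$, with loops and multiple edges discarded. Then $\Omega$ has the same vertices as $\hX$, and $G$ acts on it.

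\begin{lem}[Intervals are thin]\label{lem:thin}
Let $\omega$ be a concatenation of at most $2^k$ geodesics of $\tX$, running from $x$ to $y$. Then $[x,y]$ lies within $\tO$--distance $3(k+1)$ of $\omega$. Moreover, $\tO$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose that $m,p,q$ are vertices and that every member of $W(m,p)$ crosses every member of $W(m,q)$. We claim that $(m,p)$ or $(m,q)$ is short. If $(m,p)$ is not, then $\dist_Y(m,p)\geqslant2$ for some relator $Y$. No member of $W(m,q)$ is then a witness for $Y$, so they all cross $Y$. Hence $\dist_{Y'}(m,q)\leqslant1$ for all $Y'\neq Y$. If $\dist_Y(m,q)\geqslant2$, then $m,q\in Y$ by Lemma~\ref{lem:basic}\eqref{b:two}. This proves the claim.

Now let $k=0$ and $p\in[x,y]$. For $q\in\omega$, let $m(q)$ be the median of $x,p,q$. The claim applies to $m(q),p,q$, since $x,p,q,y$ occupy the four quadrants of any two hyperplanes in question. Let $q$ be the first vertex of $\omega$ with $(m(q),p)$ short; it exists since $m(y)=p$. If $q=x$, then $(x,p)$ is short. Otherwise the preceding vertex $q'$ has $(m(q'),q')$ short, and $\dist(m(q'),m(q))\leqslant1$. So $p$ is within $\tO$--distance $3$ of $q'$.

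For any $z$, some geodesic from $x$ to $y$ passes through the median of $x,y,z$ and so lies in $[x,z]\cup[z,y]$. Hence $[x,y]$ lies within $\tO$--distance $3$ of $[x,z]\cup[z,y]$. The first statement follows by induction on $k$. The interval of a short pair has $\tO$--diameter at most $2$, so (F2) gives the second.
\end{proof}

Let $\omega$ be a concatenation of geodesics of $\tX$, which we call its \emph{segments}. Split one segment at a vertex $w$, so that $\omega=\omega_1\omega_2$. Let $\lambda$ be a concatenation of short geodesics from $w$ to a vertex $z$ of a relator $Y$. Let $r\in N_Y$, and let $e$ be a geodesic from $z$ to $rz$. A \emph{detour} replaces $\omega$ by
\[\omega_1\cdot\lambda\cdot e\cdot(r\lambda)^{-1}\cdot(r\omega_2).\]
After any number of detours, each segment is short or is an $N$--translate of a subpath of an original segment.

\begin{prop}[Unfolding]\label{prop:unfold}
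Let $(x,y)$ be tame. Let $\omega$ have $\ell\geqslant1$ segments and run from $x$ to $y'\in Ny$, where $\sigma(y')\leqslant V$. Then at most $V$ detours turn $\omega$ into a path from $x$ to $y_1$, where $(x,y_1)$ is a twist of $(x,y)$. This path has at most $C(\ell+V)\log(\ell+V+1)$ segments, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
If $\sigma(y')>0$, take $Y$ and $r$ from Corollary~\ref{cor:tame}\eqref{t:green}, and choose $z\in Y\cap[x,y']$. By Lemma~\ref{lem:thin}, $z$ is within $\tO$--distance $3\log_2\ell+6$ of $\omega$. So there is a detour that adds at most $6\log_2\ell+14$ segments and moves the endpoint to $ry'$. Repeat until $\sigma=0$. By induction, the number of segments stays below $200(\ell+V)^2$, where $\ell$ is the initial number. Each step therefore adds $O(\log(\ell+V+1))$ segments.
\end{proof}

\begin{prop}\label{prop:hyp}
The graph $\Omega$ is hyperbolic.
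\end{prop}

\begin{proof}
Lift a closed path of length $n$ in $\Omega$ to a concatenation of $n$ short geodesics, starting at $x$. Apply Corollary~\ref{cor:tame}\eqref{t:count} to the tame pair $(x,x)$. Twisting does not change the path in $\Omega$, so we may assume that the lift ends at a point with $\sigma\leqslant4n$. By Proposition~\ref{prop:unfold}, at most $4n$ detours produce a closed path of length $O(n\log n)$ in $\tO$. Since $\tO$ is hyperbolic, this path is filled by $O(n\log n)$ closed paths of bounded length, and we project the filling to $\Omega$. In $\Omega$, a detour pushes the path across at most one triangle and inserts a path followed by its inverse. So the original path has a filling of size $O(n\log n)$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:hyp}]
Repeat this section, now calling a pair short only if its vertices are equal, are adjacent, or lie in a common relator. Such pairs are tame, and are preserved by twisting and by passing to subpaths. The only other property used was the claim in the proof of Lemma~\ref{lem:thin}. In the situation of that claim, $[m,p]\times[m,q]$ embeds isometrically in $\tX$. Since $\tX$ is hyperbolic, one of $\dist(m,p)$ and $\dist(m,q)$ is at most a constant $c$. So Lemma~\ref{lem:thin} holds with $2c+1$ in place of $3$, and the rest goes through with constants depending on $c$. The new graph $\Omega$ is therefore hyperbolic. It is quasi-isometric to $\hX$, because there are finitely many $Y_i$ and each is compact.
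\end{proof}

\section{Detecting WPD elements using chains}\label{sec:wpd}

From now on, \textbf{$X$ and all the $Y_i$ are compact}. Thus $\hX$ is locally finite, and $N_Y$ acts cocompactly on $Y$ and has finite index in $\Stab(Y)$.

\begin{lem}[Progress along a chain]\label{lem:progress}
Let $Y_0,\ldots,Y_M$ be a chain with $M\geqslant1$. There is a function $\varphi$ on the vertices of $\tX$, equal to $0$ on $Y_0$ and to $M-1$ on $Y_M$, with the following property. If $\varphi(z')-\varphi(z)\geqslant4$, then $(z,z')$ is not short, and every geodesic from $z$ to $z'$ meets some $Y_k$.
\end{lem}

\begin{proof}
Let $\varphi(z)$ be the number of $k\in\{1,\ldots,M-1\}$ with $\dist_{Y_k}(Y_{k-1},z)\geqslant2$. By Lemma~\ref{lem:basic}\eqref{b:shadow} and (C2), these $k$ form an initial segment. The values on $Y_0$ and $Y_M$ follow.

Suppose $\varphi(z)+1<k<\varphi(z')$. Then $\dist_{Y_{k+1}}(Y_k,z')\geqslant2$, so $\gate_{Y_k}(z')\in\gate_{Y_k}(Y_{k+1})$. Also $\dist_{Y_{k-1}}(Y_{k-2},z)\leqslant1$, so $\dist_{Y_{k-1}}(Y_k,z)\geqslant2$ by (C2), and $\gate_{Y_k}(z)\in\gate_{Y_k}(Y_{k-1})$. Hence $\dist_{Y_k}(z,z')\geqslant3$. If $\varphi(z')-\varphi(z)\geqslant4$, this holds for two consecutive values of $k$, so $(z,z')$ is not short. Lemma~\ref{lem:basic}\eqref{b:three} gives the last assertion.
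\end{proof}

A \emph{periodic chain} is a sequence $(Y_k)_{k\in\Z}$, every finite stretch of which is a chain, together with $\tilde g\in\Gamma$ and $s\geqslant1$ such that $\tilde gY_k=Y_{k+s}$ for all $k$.

\begin{prop}[Periodic chains give WPD elements]\label{prop:wpd}
Given a periodic chain, the image $g\in G$ of $\tilde g$ is a loxodromic WPD element for the action on $\Omega$.
\end{prop}

\begin{proof}
Fix $x\in Y_0$, with image $\bar x\in\Omega$. For $j\geqslant1$, put $y=\tilde g^jx$. The pair $(x,y)$ is tame, with chain $Y_0,\ldots,Y_{js}$.

\textbf{The element is loxodromic.} Let $m=\dist_\Omega(\bar x,g^j\bar x)$. Lift a geodesic of $\Omega$ to a path from $x$ to a point of $Ny$ with at most $m+1$ segments, all short. By Corollary~\ref{cor:tame}\eqref{t:count} and Proposition~\ref{prop:unfold}, the two ends of some twist of $(x,y)$ are joined by $O((m+1)\log(m+2))$ short segments. Lemma~\ref{lem:progress}, applied to the twisted chain, gives $js-1=O((m+1)\log(m+2))$. By (F4), $g$ is loxodromic.

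\textbf{The element is WPD.} Let $d=\max_k\dist(Y_k,Y_{k+1})$, which is finite by periodicity. Let $K_j$ be the $d$--neighbourhood in $\hX$ of the images of $Y_0,\ldots,Y_{js}$. This is a finite set of vertices.

Fix an integer $\epsilon\geqslant1$. Suppose that $h\in G$ moves both $\bar x$ and $g^j\bar x$ by at most $\epsilon$ in $\Omega$. Travel from $\bar x$ to $h\bar x$ along at most $\epsilon$ edges of $\Omega$, then to $hg^j\bar x$ along the $h$--translate of the chain, and then to $g^j\bar x$ along at most $\epsilon$ edges. This lifts to a sequence of at most $2\epsilon+1$ tame pairs, from $x$ to a point of $Ny$. After twisting, that point has $\sigma\leqslant8\epsilon$, by Corollary~\ref{cor:tame}\eqref{t:count}. Join each pair by a geodesic, using Lemma~\ref{lem:chain}\eqref{c:geod} for the long one, so that its image in $\hX$ lies in $hK_j$.

Proposition~\ref{prop:unfold} now gives a path joining the ends of a twist of $(x,y)$. It has at most $L$ segments, where $L$ depends only on $\epsilon$. Each segment is short or has image in $hK_j$.

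Choose $j$ with $js-1>3L$; this choice does not depend on $h$. Then the function $\varphi$ of the twisted chain increases by at least $4$ along some segment. By Lemma~\ref{lem:progress}, this segment is not short and meets a relator of the twisted chain. So $hK_j\cap K_j\neq\emptyset$. Since $K_j$ is finite and $G$ acts freely on $\hX$, there are only finitely many such $h$.
\end{proof}

\section{Proof of Theorem~\ref{thmi:main}}\label{sec:proof}

For a relator $Z$, consider the equivalence relation on $\Rel-\{Z\}$ generated by $\dist_Z(Y',Y'')\leqslant1$. Call its classes \emph{$Z$--clusters}. We say that $Z$ is \emph{loose} if no nontrivial element of $N_Z$ preserves a $Z$--cluster.

\subsection{Finding a periodic chain}

\begin{lem}\label{lem:exists}
If $\Rel\neq\emptyset$ and no relator is loose, then there is a periodic chain.
\end{lem}

\begin{proof}
For each vertex $v$, choose a set $\mathcal R(v)$ of at most two relators as follows. If $v$ lies in at least two relators, take two of them. If $v$ lies in exactly one relator $Y$, and $v\in\gate_Y(Y')$ for some $Y'\neq Y$, take one such $Y'$ closest to $v$. Otherwise take none. Since $\Gamma$ acts freely, we can make these choices equivariantly.

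\textbf{Extending a chain.} Let $Y_-\neq Y$ be relators. We find $v\in Y$ and $Y_+\in\mathcal R(v)-\{Y\}$ such that $Y,Y_+$ satisfy (C1) and $Y_-,Y,Y_+$ satisfy (C2).

Let $P=\gate_Y(Y_-)$, and let $B$ be the set of vertices of $Y$ within $\dist_Y$--distance $3$ of $P$. By $C(9)$, distinct $N_Y$--translates of $P$ are at $\dist_Y$--distance at least $8$. So distinct $N_Y$--translates of $B$ are at $\dist_Y$--distance at least $2$. Suppose that the projection of every other relator lay in $N_YB$. Then all members of a $Y$--cluster would project into the same translate of $B$, and $Y$ would be loose. Hence there is a vertex $v\notin N_YB$ lying in the projection to $Y$ of another relator.

Choose $Y_+\in\mathcal R(v)-\{Y\}$. Then $v\in\gate_Y(Y_+)$ and $\dist_Y(v,N_YP)\geqslant4$, which gives (C2).

If $v\in Y_+$, then (C1) is vacuous. Otherwise $Y$ is the only relator containing $v$. Let $a=\gate_{Y_+}(v)$, so that $W(v,a)$ consists of the hyperplanes separating $Y$ from $Y_+$. If (C1) fails, then $\dist_{Y'}(v,a)\geqslant2$ for some relator $Y'$, necessarily different from $Y$. By Lemma~\ref{lem:basic}\eqref{b:two}, $z=\gate_{Y'}(v)$ lies in $[v,a]$. Also $z\neq a$, since $v$ and $a$ have different gates in $Y'$. Thus $\gate_Y(z)=v$, and $Y'$ is closer to $v$ than $Y_+$ is. This contradicts the choice of $\mathcal R(v)$.

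\textbf{Closing up.} There are at least two relators, since a relator with no clusters is loose. Starting from any two and iterating, we obtain an infinite chain $Y_0,Y_1,\ldots$ with vertices $v_k\in Y_k$ such that $Y_{k+1}\in\mathcal R(v_k)$. As $X$ is compact, the $Y_k$ lie in finitely many $\Gamma$--orbits. As each $\Stab(Y_k)$ acts cocompactly on $Y_k$, so do the pairs $(Y_k,v_k)$, and hence so do the pairs $(Y_k,Y_{k+1})$. Thus $\tilde g(Y_i,Y_{i+1})=(Y_j,Y_{j+1})$ for some $i<j$ and $\tilde g\in\Gamma$.

Concatenate the $\langle\tilde g\rangle$--translates of $Y_i,\ldots,Y_{j-1}$. Any three consecutive terms of the result are a translate of three consecutive terms of the original chain. So the result is a periodic chain.
\end{proof}

\subsection{Loose relators}
The next lemma uses Lemma~\ref{lem:basic}\eqref{b:shadow} in the manner of the projection axioms of~\cite{BBF}.

\begin{lem}\label{lem:loose}
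Suppose there are at least two relators and one of them is loose. Then $\Gamma$ acts on a tree with trivial edge stabilisers and no global fixed point, in such a way that every $N_{Y'}$ fixes a vertex.
\end{lem}

\begin{proof}
Let $Y$ be loose. For each $Z\in\Gamma Y$ and each $Z$--cluster $c$, consider the wall $\{c,\Rel-c\}$ on the set $\Rel$.

\textbf{Walls do not cross.} Two clusters of the same $Z$ are disjoint. Let $Z\neq Z'$, let $c_0$ be the $Z$--cluster containing $Z'$, and let $c_0'$ be the $Z'$--cluster containing $Z$. Suppose $Y'\notin c_0$. Then either $Y'=Z$, or $\dist_Z(Z',Y')\geqslant2$, in which case $\gate_{Z'}(Y')\subseteq\gate_{Z'}(Z)$ by Lemma~\ref{lem:basic}\eqref{b:shadow}. In both cases $Y'\in c_0'$. So $\Rel-c_0$ and $\Rel-c_0'$ are disjoint. Every wall of $Z$ has a side contained in the first set, and every wall of $Z'$ has a side contained in the second.

\textbf{Finiteness.} Fix vertices $x'\in Y'$ and $x''\in Y''$. If a $Z$--cluster separates $Y'$ from $Y''$, then $Z$ meets $[x',x'']$, by Lemma~\ref{lem:basic}\eqref{b:two} when $Z\notin\{Y',Y''\}$. This interval is finite, and by cocompactness each vertex lies in only finitely many translates of $Y$. So only finitely many pairs $(Z,c)$ separate $Y'$ from $Y''$. In particular, only finitely many pairs define any given wall.

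\textbf{The tree.} The cube complex dual to these walls is therefore a tree~\cite{Sag}. The stabiliser of a pair $(Z,c)$ meets $N_Z$ trivially, so it is finite. Hence the stabiliser of each wall is finite, and it is trivial because $\Gamma$ is torsion-free. Each relator $Y'$ determines a vertex of the tree, which is the unique point fixed by $N_{Y'}$. Since a wall separates $Y$ from any other relator, there is no global fixed point.
\end{proof}

\subsection{Proving Theorem~\ref{thmi:main}}

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
We use induction on the rank of $\Gamma$. If $\Rel=\emptyset$, which includes the case of rank $0$, then $G=\Gamma$ and (F5) applies. If $\Rel=\{Y\}$, then $\Stab(Y)=\Gamma$, so $N_Y$ has finite index and $G$ is finite. So suppose there are at least two relators.

If none is loose, then Lemma~\ref{lem:exists} and Propositions~\ref{prop:hyp} and~\ref{prop:wpd} give a loxodromic WPD element. By (F1), alternative (a) or (c) holds.

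Otherwise, Lemma~\ref{lem:loose} gives a decomposition $\Gamma=\Gamma_1*\cdots*\Gamma_p*F$, with $F$ free, in which every $N_Y$ is conjugate into some $\Gamma_i$ and no $\Gamma_i$ is all of $\Gamma$. By Grushko's theorem, each $\Gamma_i$ has smaller rank than $\Gamma$. We have
\[G=G_1*\cdots*G_p*F,\qquad\text{where }G_i=\Gamma_i/\langle N_Y:N_Y\leqslant\Gamma_i\rangle.\]
If $G$ is cyclic or a nontrivial free product, then (a) or (c) holds, by (F1). So we may assume that $G=G_1$.

By (F6), $\Gamma_1$ acts cocompactly on a convex subcomplex $A\subseteq\tX$. Let $Y$ be a relator with $N_Y\leqslant\Gamma_1$. The set $\gate_Y(A)$ is $N_Y$--invariant, so it has $\dist_Y$--diameter at least $9$. By Lemma~\ref{lem:basic}\eqref{b:witness}, no hyperplane separates $A$ from $Y$. Hence $Y\cap A=\gate_Y(A)$, and this subcomplex lies in no relator other than $Y$.

The subcomplexes $Y\cap A$, with the groups $N_Y$, are thus the relators of a cubical presentation of $G_1$ with compact base $\Gamma_1\backslash A$ and compact relators. A hyperplane crossing both $A$ and $Y$ crosses $Y\cap A$. So every witness for $Y\cap A$ in $A$ comes from a witness for $Y$, and the new presentation satisfies $C(9)$.

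By induction, the theorem holds for the new presentation. A free factor of $\Gamma_1$ is a free factor of $\Gamma$, and convex subcomplexes of the subdivision of $A$ are convex in the subdivision of $\tX$. So the theorem holds for the original presentation.
\end{proof}

\end{document}
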